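\documentclass[12pt,a4paper,twoside,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}^{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Coordinate Riesz transforms and principal values]
{Coordinate Riesz transforms on regular measures and existence of principal values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that one coordinate Riesz kernel $x_i/|x|^{m+1}$ defines a bounded operator in $L^2(\mu)$, where $\mu$ is an $m$-dimensional Ahlfors--David regular measure in $\Rn$. We determine when this forces the principal values to exist almost everywhere. It does if $m=1$ or $m=n-1$. For all $2\le m\le n-2$ we construct a measure for which the operator is bounded and the principal values exist almost nowhere. In codimension one we also prove that, at almost every point of the purely unrectifiable part, all tangent measures are invariant under translations along the $x_i$-axis.
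\end{abstract}

\maketitle

\section{Introduction}

A Radon measure $\mu$ in $\Rn$ is called $m$-dimensional Ahlfors--David regular, or $m$-AD regular, if for some constant $C$,
$$C^{-1}r^m\le\mu(B(x,r))\le Cr^m\quad\text{for }x\in\spt\mu,\ 0<r<\operatorname{diam}(\spt\mu).$$
Balls are closed, and $m$ will always be an integer with $1\le m\le n-1$. For an odd kernel $K$ we write
$$T_\ep f(x)=\int_{|x-y|>\ep}K(x-y)f(y)\,d\mu y,\qquad T^*f(x)=\sup_{\ep>0}|T_\ep f(x)|.$$
The principal value of $Tf$ at $x$ is $\lim_{\ep\to0}T_\ep f(x)$, when this limit exists.

Mattila and Verdera \cite{MV} proved in great generality that if $T^*$ is bounded in $L^2(\mu)$, then the operators $T_\ep$ converge weakly. Pointwise convergence depends on the kernel. It holds for the Cauchy kernel, by \cite{MM} and \cite{MMV} for regular measures and by Tolsa \cite{T1} in general. It fails for kernels tailored to certain self-similar sets, see David \cite{D} and Chousionis \cite{Cs}. Jaye and Nazarov \cite{JN3} showed that it fails for $\bar z/z^2$, with a measure which is not regular.

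In \cite{C} Chousionis recorded as open, for $m>1$, the question whether boundedness implies the existence of principal values when $\mu$ is $m$-AD regular and $K$ is any of the coordinate Riesz kernels
$$R_i^m(x)=\frac{x_i}{|x|^{m+1}},\qquad i=1,\dots,n.$$
If all $n$ operators are assumed to be bounded, the answer comes from the David--Semmes problem. The measure is then uniformly rectifiable, by Nazarov, Tolsa and Volberg \cite{NTV} for $m=n-1$ and by the recent preprint \cite{O} for $2\le m\le n-2$, and principal values exist on rectifiable sets. This route is not available for a single kernel. For example, $R_1^2$ is bounded on the purely unrectifiable set $[0,1]\times E\subset\R^3$, where $E$ is the four corners Cantor set.

We settle the question for a single kernel in all dimensions. Section 2 is devoted to the following theorem.

\begin{thm}\label{neg}
Let $2\le m\le n-2$ and $K=R_i^m$. There is a compactly supported $m$-AD regular measure $\mu$ in $\Rn$ such that
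\begin{enumerate}
\item $T^*$ is bounded in $L^2(\mu)$,
\item for every $f\in L^2(\mu)$, the principal value of $Tf$ fails to exist at $\mu$ almost every point where $f\ne0$.
\end{enumerate}
\end{thm}

In Section 3 we show that there are no such examples in the remaining dimensions.

\begin{thm}\label{pos}
Let $m=1$ or $m=n-1$, let $K=R_i^m$ and let $\mu$ be $m$-AD regular in $\Rn$. If $T^*$ is bounded in $L^2(\mu)$, then for every $f\in L^2(\mu)$ the principal value of $Tf$ exists $\mu$ almost everywhere.
\end{thm}

The case $m=1$ uses the familiar curvature method and is included for completeness. The case $m=n-1$ rests on a structure theorem. Recall that a set is $m$-purely unrectifiable if it meets every $m$-dimensional Lipschitz graph in a set of zero $\Hm$ measure.

\begin{thm}\label{str}
Let $m=n-1$ and let $K$ and $\mu$ be as in Theorem \ref{pos}, with $T^*$ bounded in $L^2(\mu)$. If $P$ is an $m$-purely unrectifiable Borel set, then at $\mu$ almost every point of $P$ all tangent measures of $\mu$ are invariant under translations along the $x_i$-axis.
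\end{thm}

Theorems \ref{neg} and \ref{pos} together give the complete answer.

\begin{cor}
The $L^2(\mu)$-boundedness of a coordinate Riesz transform implies the existence of its principal values, for all $m$-AD regular measures $\mu$ in $\Rn$, if and only if $m=1$ or $m=n-1$.
\end{cor}

Let us describe the proofs, taking $i=1$ and calling the $x_1$-axis vertical. For Theorem \ref{neg} we repeatedly replace small, nearly flat pieces of a surface by periodic arrays of tubes. The singular integral vanishes on each array, but its truncations do not. The size of the truncations is governed by the slope of the surface, and the arrays which make them large decrease the slope. The main point is that slope can be regained: there are tubes of varying thickness and density on which the singular integral still vanishes and the mean logarithm of the slope increases. The second normal direction is also used to bring the density back down.

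Iterating a measure annihilated by the kernel is the idea behind \cite{JN3}. Our tubes resemble the nonlocal Delaunay surfaces of Cabr\'e, Fall and Weth \cite{CFW}, and the Wiener algebra estimate that produces them is of the kind used for the Muskat problem in \cite{CCGS}.

For Theorem \ref{str} we blow up at points where the harmonic function $K*\mu$ deviates most from its weak boundary values. Blow-ups to such reflectionless measures, and extremal problems for them, are due to Jaye and Nazarov \cite{JN2}. We show that the extremum is attained on a Lipschitz domain, and we use Dahlberg's theorem to transfer part of its boundary to the original set. The link between principal values and symmetric blow-ups is found in \cite{MV} and in the work of Jaye and Merch\'an \cite{JM}.

Two remarks are in order.

\begin{rem}
By \cite{MV}, the operators in Theorem \ref{neg} converge weakly in $L^2(\mu)$. Thus the weak convergence studied in \cite{MV} and \cite{C} cannot be improved to pointwise convergence, even for a coordinate Riesz kernel and a regular measure.
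\end{rem}

\begin{rem}
Neither \cite{NTV} nor \cite{O} is used below. Applying Theorem \ref{str} to all the coordinates recovers the rectifiability, though not the uniform rectifiability, in the theorem of \cite{NTV}.
\end{rem}

\section{Divergence of principal values in higher codimension}

From now on $K=R_1^m$, and we write $x=(x_1,x')\in\R\times\R^{n-1}$. Distance to a set is denoted by $d(\cdot,\cdot)$. Fix a smooth non-increasing function $\varphi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $0<a\le b$ and $\tau>0$ put
\begin{align*}
S_{a,b}\mu(x)&=\int K(x-y)\big(\varphi(|x-y|/b)-\varphi(|x-y|/a)\big)\,d\mu y,\\
G_\tau\mu(x)&=\tau^{-m-1}\int(x_1-y_1)e^{-|x-y|^2/\tau^2}\,d\mu y,
\end{align*}
and let $S_b\mu=\lim_{a\to0}S_{a,b}\mu$. The following standard observation reduces Theorems \ref{neg} and \ref{pos} to $f=1$.

\begin{lm}\label{one}
If $\mu$ is finite and $m$-AD regular and $T^*$ is bounded in $L^2(\mu)$, then $T_\ep f-fT_\ep1$ converges almost everywhere for every $f\in L^2(\mu)$.
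\end{lm}

\begin{proof}
For Lipschitz $f$ the integral of $K(x-y)(f(y)-f(x))$ converges absolutely. In general the oscillation as $\ep\to0$ is at most $2T^*(f-g)+2|f-g|T^*1$ for every Lipschitz $g$. This tends to zero in measure as $g\to f$ in $L^2(\mu)$.
\end{proof}

It is enough to prove Theorem \ref{neg} for $n=m+2$, and we assume this for the rest of the section. The \emph{slope} of an $m$-plane $V$ not containing $e_1$ is
$$\sigma(V)=\max\{|v_1|/|v'|:v\in V,\ v\ne0\}.$$
For a submanifold $M$ we denote by $\sigma_M(x)$ the slope of its tangent plane at $x$. We say that $M$ is \emph{flat} in a ball if it coincides there with a $\frac1{100}$-Lipschitz graph $\Gamma$ over some $m$-plane. Three facts will be used often.

\begin{description}
\item[F1] Let $z\in\Gamma$ and let $P$ be $\{y\in\Gamma:|y-z|<R\}$ or $\{y\in\Gamma:|y-z|>R\}$. Then $\Hm(P\cap B(y,t))\ge ct^m$ for $y\in P$ and $t\le R$. To see this, move $y$ along $\Gamma$ by $t/2$ towards $z$, or away from $z$, radially in the base plane.
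\item[F2] If $\mu\le\Lambda\Hm\lfloor\Gamma$ in $B(x,4b)$, then $\int_{B(x,2b)}|S_b\mu|\,d\mu\le C\Lambda^2b^m$. This follows from the $L^2$-boundedness of $T^*$ on Lipschitz graphs, see \cite{CMM} and \cite[Chapter 20]{M}.
\item[F3] If $\mu$ has a $C^1$ density on an embedded $C^2$ submanifold $M$ of dimension $m$, then $S_{a,b}\mu=O(b)$ as $b\to0$, locally uniformly on $M$, because $K$ is odd. In particular $S_b\mu$ exists and is continuous on $M$.
\end{description}

We first construct the tubes, with $m=2$ and $n=4$. Let $Y=\R\times(\R/2\pi\Z)$, with points $p=(t,\alpha)$ and involution $\iota(t,\alpha)=(-t,\alpha+\pi)$. Given numbers $\xi,\gamma,\ep$ and a function $\chi$ on $Y$ which is $2\pi/\xi$-periodic in $t$, set
\begin{gather*}
\lambda(t)=1+\ep\cos\xi t,\qquad r(t)=1+\ep\gamma\cos\xi t,\\
Z(p)=\big(t+\chi(p),\,t,\,r(t)\cos\alpha,\,r(t)\sin\alpha\big).
\end{gather*}
For $s>0$, $D\ge4\pi$ and $\kappa\in\{0,1\}$, let $J_sz=(sz_1,z')$ and $v=(\kappa,0,1,0)$. Let $\nu$ be the sum over $j\in\Z$ of the images of $\lambda(t)\,dt\,d\alpha$ under the maps
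\begin{equation}\label{tubes}
p\mapsto J_s(Z(p)+jDv).
\end{equation}
Each tube has slope $sg$ and area element $\mathcal J\,dt\,d\alpha$, where
$$g^2=\frac{(1+\chi_t)^2}{1+r'^2}+\frac{\chi_\alpha^2}{r^2},\qquad\mathcal J=r\sqrt{1+r'^2}\sqrt{1+s^2g^2}.$$

\begin{lm}\label{tube}
There are $\xi,\ep,s_0,\eta\in(0,1/5)$, $\gamma\in\R$ and $D\ge4\pi$ such that for all $0<s\le2s_0$ and $\kappa\in\{0,1\}$ one can find $\chi$, with $\|\chi\|_{C^2}\le1/4$ and $\chi\circ\iota=-\chi$, satisfying the following conditions.
\begin{description}
\item[T1] $S_b\nu(x)\to0$ as $b\to\infty$ for every $x\in\spt\nu$.
\item[T2] The functions $r,\lambda,g,\mathcal J$ take values in $[3/4,5/4]$.
\item[T3] The mean of $\lambda\log g$ over a period is at least $\eta$.
\end{description}
\end{lm}

\begin{proof}
Let $\mathcal A^k$ be the Banach algebra of periodic functions on $Y$ with norm $\sum(1+|\zeta|)^k|\hat f(\zeta)|$, the sum being over $\zeta\in\xi\Z\times\Z$. Then $\mathcal A^k\subset C^k$. Let $\mathcal A^k_o$ consist of its real elements with $f\circ\iota=-f$; these have mean zero. Put
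$$k_s(z)=z_1(s^2z_1^2+|z'|^2)^{-3/2},$$
so that $K(J_sz)=sk_s(z)$. For $w=(u,\beta)\in\R\times[-\pi,\pi]$ let $d_\beta=2\sin(\beta/2)$ and $q(w)=u^2+d_\beta^2$, which is comparable to $|w|^2$.

\emph{Step 1. The action of a tube on itself.} The tube $j=0$ contributes $-sN_0(p)$ to $\lim_{b\to\infty}S_b\nu(J_sZ(p))$, where
$$N_0(\chi,\ep,s)(p)=\text{p.v.}\int k_s\big(Z(p+w)-Z(p)\big)\lambda(t+u)\,dw.$$
Near $w=0$ the integrand is an odd homogeneous function of $w$ plus $O(|w|^{-1})$. Therefore truncating in $|w|$ or in the Euclidean distance gives the same limit. We claim that, for fixed $\xi$ and $\gamma$, the map $N_0$ is real analytic with values in $\mathcal A^1$ when $\|\chi\|_{\mathcal A^2}<1$ and $|\ep|,|s|$ are small.

For $|w|\ge1$ and $z=Z(\cdot+w)-Z$ we have $\|z_1\|_{\mathcal A^1}\le C|w|$ and
$$s^2z_1^2+|z'|^2=q(w)(1+\tilde q),\qquad\|\tilde q\|_{\mathcal A^1}\le C(|\ep|+s^2).$$
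By the binomial series the integrand is analytic, with the integrable bound $C|w|^{-2}$.

For $|w|<1$ write $w=\tau\omega$, with $|\tau|<1$ and $\omega$ in a half circle. This part of $N_0$ equals
$$\int\text{p.v.}\int_{-1}^1k_s(\tilde Z)\,\lambda(t+\tau\omega_1)\,\frac{d\tau}\tau\,d\omega,\qquad\tilde Z=\int_0^1\partial_\omega Z(p+a\tau\omega)\,da.$$
For a function $f$ on $[-1,1]$ let $\|f\|_*$ be the infimum of the total variations of measures whose Fourier transform agrees with $f$ there. Let $\mathcal B$ be the Banach algebra of functions $\sum e^{i\zeta\cdot p}f_\zeta(\tau)$, with norm $\sum(1+|\zeta|)\|f_\zeta\|_*$. It contains all smooth functions of $\tau$. If $f\in\mathcal A^1$, then $f(p+a\tau\omega)$ and its average over $a$ have norm at most $\|f\|_{\mathcal A^1}$ in $\mathcal B$. The symmetric truncations of $\int e^{iy\tau}d\tau/\tau$ are uniformly bounded, so $F\mapsto\text{p.v.}\int_{-1}^1F\,d\tau/\tau$ is bounded from $\mathcal B$ to $\mathcal A^1$. Finally,
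$$s^2\tilde Z_1^2+|\tilde Z'|^2=\tau^{-2}q(\tau\omega)(1+\tilde q),\qquad\|\tilde q\|_{\mathcal B}\le C(|\ep|+s^2),$$
and $\tau^{-2}q(\tau\omega)$ is smooth and positive, uniformly in $\omega$. The binomial series in $\mathcal B$ now proves the claim.

If $\chi\in\mathcal A^2_o$, then $Z\circ\iota=-Z$. As $\lambda$ is even, it follows that $N_0\in\mathcal A^1_o$.

\emph{Step 2. Linearization.} We have $N_0(0,0,0)=0$. The derivative with respect to $\chi$ at this point multiplies $e^{i\zeta\cdot p}$ by $-\mathfrak m(\zeta)$, where
$$\mathfrak m(\zeta)=\int(1-\cos\zeta\cdot w)\,q^{-3/2}\,dw.$$
This is positive for $\zeta\ne0$, and integrating over $|w|\le1/|\zeta|$ gives $\mathfrak m(\zeta)\ge c|\zeta|$ for $|\zeta|\ge1$. Hence the derivative is an isomorphism from $\mathcal A^2_o$ onto $\mathcal A^1_o$. Moreover,
$$|Z'(p+w)-Z'(p)|^2=u^2+(r(t+u)-r(t))^2+r(t)r(t+u)d_\beta^2,$$
where $Z'$ denotes the last three coordinates of $Z$. Differentiating, and discarding the terms which are odd in $u$, we get
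$$N_0(\ep\xi^{-1}\sin\xi t,\ep,0)=-\ep(I_0+I_1-\gamma I_2)\sin\xi t+O(\ep^2),$$
with
$$I_0=\frac{\mathfrak m(\xi,0)}\xi,\qquad I_1=\int\frac{u\sin\xi u}{q^{3/2}}\,dw,\qquad I_2=\frac32\int\frac{d_\beta^2\,u\sin\xi u}{q^{5/2}}\,dw.$$
As $\xi\to0$,
$$|I_0|+|I_1|\le C\int\min(\xi u^2,|u|)\,q^{-3/2}\,dw\le C\xi\log(1/\xi).$$
On the other hand $I_2/\xi\to2\pi$ by dominated convergence, since $\int_\R d_\beta^2u^2q^{-5/2}du=2/3$. We can therefore fix $\xi$ so small that $\gamma:=(I_0+I_1)/I_2$ satisfies $|\gamma\xi|\le1/2$.

With this choice the implicit function theorem gives, for small $\ep$, a solution of $N_0(\chi_\ep,\ep,0)=0$ such that
$$\chi_\ep=\ep\xi^{-1}\sin\xi t+O(\ep^2)\quad\text{in }\mathcal A^2_o.$$
For $\chi=\chi_\ep$ we have $\log g\ge\chi_t-\frac12\chi_t^2-\frac12r'^2+O(\ep^3)$. Since $\chi_t$ has mean zero, the mean of $\lambda\log g$ is at least
$$\ep^2\Big(\frac12-\frac14-\frac{\gamma^2\xi^2}4\Big)+O(\ep^3)\ge\frac3{16}\ep^2+O(\ep^3).$$
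Put $\eta=\ep^2/8$. Fix $\ep>0$ so small that $\partial_\chi N_0(\chi_\ep,\ep,0)$ is invertible, and that (T2), (T3) and the $C^2$ bound hold strictly for $\chi_\ep$ and $s=0$.

\emph{Step 3. The other tubes.} For $j\ne0$ write
$$Z(p+w)-Z(p)+jDv=z_j(u)+E(p,w),\qquad z_j(u)=(u,u,0,0)+jDv.$$
Then $\|E(\cdot,w)\|_{\mathcal A^1}\le C$ and $|z_j|\le2|z_j'|$. We claim that, for large $D$, the tubes $j\ne0$ contribute $-sN_1(p)$ to $\lim_{b\to\infty}S_b\nu(J_sZ(p))$, where
\begin{multline*}
N_1(p)=\sum_{j\ne0}\int\Big(\big[k_s(z_j+E)-k_s(z_j)\big]\lambda(t+u)\\
-\frac\ep\xi\,\partial_u\big[k_s(z_j)\big]\sin\xi(t+u)\Big)\,dw.
\end{multline*}
For finite $b$ the formula holds with $k_s(z)\varphi(|J_sz|/b)$ in place of $k_s(z)$. Indeed, in the subtracted term the constant part of $\lambda$ gives zero, by the symmetry $(j,u)\mapsto(-j,-u)$, and the rest has been integrated by parts. The integrands are $O(|z_j|^{-3})$ uniformly in $b$, so we may let $b\to\infty$.

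For $0\le s\le1$ the function $k_s$ is holomorphic, and bounded by $C|z_j|^{-2}$, in a polydisc of radius $c|z_j|$ about $z_j$. Expanding in powers of $E$, we see that both the norm and the Lipschitz constant of $\chi\mapsto N_1$, from the unit ball of $\mathcal A^2_o$ to $\mathcal A^1$, are at most
$$C\sum_{j\ne0}\int|z_j(u)|^{-3}\,du\le CD^{-2}.$$
By symmetry $N_1\in\mathcal A^1_o$. For small $s$ and large $D$, the contraction principle now gives a solution $\chi\in\mathcal A^2_o$ of $N_0+N_1=0$, and $\chi\to\chi_\ep$ as $s\to0$ and $D\to\infty$. This equation is (T1). The other conditions follow on fixing $D$ large and $s_0$ small.
\end{proof}

To keep track of the slope $\sigma\in(0,2s_0]$ and the density $\theta\ge1$ we use the non-negative function
$$W(\sigma,\theta)=\log\frac{2s_0}\sigma+\frac\eta2\min(\theta,2).$$
For a periodic measure $\nu$, we write $\langle f\rangle$ for the $\nu$-mean of a periodic function $f$ over a period. The next lemma says that a plane can be replaced by a surface on which either $W$ decreases or $G_L\nu$ is not small.

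\begin{lm}\label{cell}
Let $m\ge2$. There are constants $A,L\ge1$ with the following property. For every $m$-plane $V$ through the origin with $0<\sigma:=\sigma(V)\le2s_0$, and every $\theta\in[1,D]$, there is a measure $\nu=\rho\Hm\lfloor\Sigma$ such that:
\begin{description}
\item[P1] $\Sigma$ is a closed $C^2$ submanifold, flat in $B(z,10)$ for all $z\in\Sigma$. Also $\rho\in C^1$, $1\le\rho\le D$ and $\sigma/2\le\sigma_\Sigma\le2s_0$.
\item[P2] $\Sigma$ lies within distance $A$ of $V$, and $\nu$ is invariant under a lattice of $V$. The lattice has a fundamental domain $Q$ of diameter at most $A$, and $\nu(Q+V^\perp)=\theta\Hm(Q)$.
\item[P3] $|S_b\nu|\le A/b$ on $\Sigma$ for $b\ge1$.
\item[P4] $\langle W(\sigma_\Sigma,\rho)\rangle\le W(\sigma,\theta)-\eta/4+A\langle|G_L\nu|\rangle$.
\end{description}
\end{lm}

\begin{proof}
By (P2), comparison with $\theta\Hm\lfloor V$ period by period gives $|S_{b,2b}\nu|\le C/b$ on $\Sigma$ for $b\ge1$. So for (P3) it suffices to check that $S_b\nu\to0$ as $b\to\infty$, and then to enlarge $A$.

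\emph{Case 1: $\theta\ge2$.} Let $N$ be the integer part of $\theta$. Since $n=m+2$, there is a unit vector $e$ orthogonal to both $V$ and $e_1$. Take $\Sigma=\bigcup_{j=1}^N(V+20je)$ and $\rho=\theta/N\in[1,3/2)$. As $K(y+te)$ is odd in $y\in V$, we have $S_b\nu=0$ on $\Sigma$. The slope is unchanged and $W$ decreases by at least $\eta/4$.

When $\theta<2$ we use Lemma \ref{tube}, with
$$(s,\kappa)=(\sigma,0)\ \text{ if }\sigma<s_0,\qquad(s,\kappa)=(\sigma/\sqrt2,1)\ \text{ if }\sigma\ge s_0.$$
Call the resulting measure $\nu^0$ and take its product with Lebesgue measure on $\R^{m-2}$. A change of variables shows that $S_b$ of the product equals
$$\int_{\R^{m-2}}(1+|y|^2)^{-(m+1)/2}\,S_{b/\sqrt{1+|y|^2}}\,\nu^0\,dy.$$
On the support this tends to zero, by (T1) and dominated convergence. The product is periodic along the plane $\{x_1=s(x_2+\kappa x_3),\ x_4=0\}$, which has slope $\sigma$. An orthogonal map fixing $e_1$ takes this plane to $V$ and preserves $K$. To get the mass required in (P2), multiply the measure by $\theta D\sqrt{1+\sigma^2}/2\pi$. The density is this number times $\lambda/\mathcal J$, so it lies in $[1,D]$. A fixed dilation, which keeps the density, gives the flatness in (P1).

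\emph{Case 2: $\theta<2$ and $\sigma<s_0$.} Here $\sigma_\Sigma=\sigma g$. By (T3) the mean of $W$ is at most $W(\sigma,\theta)-\eta+\eta/2$.

\emph{Case 3: $\theta<2$ and $\sigma\ge s_0$.} Here $\sigma_\Sigma=\sigma g/\sqrt2\in[\sigma/2,\sigma]$, so $W$ increases by at most $\log2+\eta/2\le1-\eta/4$. It remains to bound $\langle|G_L\nu|\rangle$ from below. Let $h(x)$ be the first coordinate of the projection of $x$ onto $V^\perp$. Poisson summation over the lattice gives
$$L\,G_L\nu(x)\to\pi^{m/2}\theta\,(h(x)-\langle h\rangle)\quad\text{as }L\to\infty,$$
uniformly in $x\in\Sigma$, $\sigma$ and $\theta$. In the coordinates (\ref{tubes}), before the dilation,
$$h=\frac{s(\chi-r\cos\alpha)}{1+\sigma^2}.$$
This is odd under $\iota$, so $\langle h\rangle=0$. Also $|h|\ge cs_0$ where $|\cos\alpha|\ge1/2$. Thus $\langle|G_L\nu|\rangle\ge1/A$ if first $L$ and then $A$ are chosen large.
\end{proof}

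We call a finite measure $\mu=\rho\Hm\lfloor M$ \emph{admissible} if $M$ is a non-empty bounded embedded $C^2$ submanifold, not necessarily closed or connected, and
$$\rho\in C^1(M),\qquad1\le\rho\le D,\qquad0<\inf\sigma_M\le\sup\sigma_M\le2s_0.$$
Put $W_\mu=W(\sigma_M,\rho)$. Let $\Theta(\mu)$ be the least constant such that $\mu(B(x,R))\le\Theta R^m$ for all balls, and $\mu(B(x,R))\ge R^m/\Theta$ for $x\in M$ and $R\le1$. Define also
\begin{align*}
H(\mu)&=\sup_{x\in\Rn,\ R\le1}R^{-m}\int\varphi(|y-x|/R)\,|S_R\mu(y)|\,d\mu y,\\
\|\mu-\mu'\|&=\sup\Big\{\int\phi\,d(\mu-\mu'):|\phi|\le1,\ \Lip\phi\le1\Big\}.
\end{align*}

\begin{lm}\label{step}
There are constants $C_0,c_0>0$ with the following property. Let $\mu$ be admissible with $\Theta(\mu),H(\mu)<\infty$, and let $\ep>0$. Then there are $\tau\in(0,\ep)$ and an admissible $\mu'$, supported within distance $\ep$ of $\spt\mu$, such that
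\begin{enumerate}
\item $\|\mu'-\mu\|\le\ep$ and $\Theta(\mu')\le\max(\Theta(\mu),C_0)+\ep$,
\item $H(\mu')\le\max(H(\mu),C_0)+\ep$,
\item whenever $0\le\phi\le1$ and $\Lip\phi\le1$,
$$\int\phi W_{\mu'}\,d\mu'\le\int\phi\,(W_\mu-c_0)\,d\mu+A\int\phi\,|G_\tau\mu'|\,d\mu'+\ep.$$
\end{enumerate}
\end{lm}

\begin{proof}
Choose a compact set $F\subset M$ with $\mu(M\setminus F)<\ep/2$. Then choose $\ell\in(0,1)$ so small that $F^*=\{y\in M:d(y,F)\le20\ell\}$ is compact and, for all $y\in F^*$, the manifold $M$ is flat in $B(y,20\ell)$ and $|S_{a,b}\mu(y)|\le1$ for $a\le b\le\ell$.

The construction depends on a small number $r$, and we put $\delta=r^{3/2}$. The constants $C,c$ below do not depend on $\mu$, $F$, $\ell$ or $r$. The terms $o(1)$ tend to zero as $r\to0$, with $\mu$, $F$ and $\ell$ fixed.

Let $\{x_i\}$ be a maximal $10r$-separated subset of $F$, let $B_i=B(x_i,r)$, and let $V_i$ be the tangent plane of $M$ at $x_i$. Apply Lemma \ref{cell} to $V_i$ and $\theta=\rho(x_i)$. Move the resulting surface by $z\mapsto x_i+\delta z$, keeping its density, to get a measure $\nu_i$ on a surface $\Sigma_i$. Define
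\begin{gather*}
\Sigma_i'=\{y\in\Sigma_i:d(y,\Sigma_i\cap B(x_i,r-2\delta))<\delta\},\\
\mu'=\mu\lfloor\Big(M\setminus\bigcup_iB_i\Big)+\sum_i\nu_i\lfloor\Sigma_i'.
\end{gather*}
The pieces $M\setminus\bigcup B_i$ and $\Sigma_i'$ are at distance at least $\delta$ from each other. Their union $M'$ is an embedded submanifold, and $\mu'$ is admissible. For $y\in M'\cap B_i$ choose $y^*\in M$ with $|y-y^*|\le C\delta$. For the other points of $M'$ put $y^*=y$.

\emph{Step 1. Comparison of $\mu$ and $\mu'$.} For small $r$, each of the measures $\mu\lfloor B_i$ and $\mu'\lfloor B_i$ can be turned into $\rho(x_i)\Hm\lfloor((x_i+V_i)\cap B_i)$ by three operations:
\begin{itemize}
\item moving mass a distance at most $C\delta$,
\item multiplying the density by a factor within $C\delta/r$ of $1$,
\item adding or removing mass within $C\delta$ of the $(m-1)$-sphere $(x_i+V_i)\cap\partial B_i$, at most $C\delta^m$ in any ball of radius $\delta$.
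\end{itemize}
For $\mu'$ this follows from (P1) and (P2). For $\mu$ it follows from smoothness, because $r^2=o(\delta)$. In particular,
\begin{equation}\label{mass}
\mu'(B_i)=(1+o(1))\mu(B_i)\quad\text{uniformly in }i,
\end{equation}
and so $\|\mu'-\mu\|=o(1)$.

Let $\phi$ be Lipschitz and supported in a ball of radius $a\in[\delta/10,2\ell]$, and put $t=\min(a,r)$. By flatness this ball meets at most $C(a/t)^m$ of the $B_i$. Each of them contributes at most $Ct^m(\delta\Lip\phi+\delta\|\phi\|_\infty/t)$ to $\int\phi\,d(\mu'-\mu)$. Hence
\begin{equation}\label{comp}
\Big|\int\phi\,d(\mu'-\mu)\Big|\le C\Big(\frac\delta a+\frac\delta r\Big)a^{m+1}\Lip\phi.
\end{equation}
Apply this to the dyadic pieces of the kernel, and then move the point $y$ to $y^*$. We get
\begin{equation}\label{comp2}
|S_{a,b}\mu'(y)-S_{a,b}\mu(y^*)|\le C\Big(\frac\delta a+\frac\delta r\log\frac1\delta\Big)
\end{equation}
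for $\delta/10\le a\le b\le\ell$ and $y\in M'$ with $d(y,F)\le8\ell$.

\emph{Step 2. Regularity.} Let $R\le\ell$ and $d(x,F)\le8\ell$. Then $\mu'(B(x,R))\le CR^m$. For $R\le\delta/3$ this holds because the ball meets only one piece of $M'$, and for larger $R$ it follows from (\ref{comp}). If also $x\in M'$, then $\mu'(B(x,R))\ge cR^m$. This follows from (F1) when $R\le\delta$, from (\ref{comp}) when $R\ge C\delta$ with $C$ large, and from monotonicity in between. Balls with $R\le\ell$ and $d(x,F)>8\ell$ keep their measure.

For $R\ge\ell$, (\ref{mass}) gives
$$(1-o(1))\mu(B(x,R-2r))\le\mu'(B(x,R))\le(1+o(1))\mu(B(x,R+2r)).$$
Every point of $M'$ is within $r$ of $M$, so (1) holds for small $r$.

\emph{Step 3. The singular integral at small scales.} We claim that
\begin{equation}\label{small}
\int_{B(x,2b)}|S_b\mu'|\,d\mu'\le Cb^m\quad\text{if }b\le\ell\text{ and }d(x,F)\le5\ell.
\end{equation}
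If $b\le\delta/10$, then $B(x,4b)$ meets only one piece of $M'$, and (F2) gives the estimate even for $d(x,F)\le8\ell$. For larger $b$ write $S_b=S_{\delta/10}+S_{\delta/10,b}$. By Step 2, the set $M'\cap B(x,2b)$ is covered by $C(b/\delta)^m$ balls of radius $\delta/5$ centered in it, so the previous case handles the first term. The second term is bounded pointwise, by (\ref{comp2}) and the choice of $\ell$. This proves (\ref{small}). If $d(x,F)>5\ell$, then $\mu'=\mu$ in $B(x,4\ell)$. Thus the radii $R\le\ell$ contribute at most $\max(H(\mu),C)$ to $H(\mu')$.

\emph{Step 4. The singular integral at large scales.} Put $\hat y=x_i$ for $y\in B_i$, and $\hat y=y$ outside these balls. We claim that
\begin{equation}\label{large}
\int|S_\ell\mu'(y)-S_\ell\mu(\hat y)|\,d\mu'y=o(1).
\end{equation}
The integrand vanishes unless $d(y,F)\le3\ell$. For such $y$, take $a=r^{5/4}$. By (\ref{comp2}) and (F3) the integrand is at most $|S_a\mu'(y)|+o(1)$.

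Let $N$ be the set of points of $M'$ within $3a$ of $\bigcup\partial B_i$. If $y\notin N$, then in $B(y,2a)$ the measure $\mu'$ agrees with $\mu$ or with some $\nu_i$. In the first case $S_a\mu'(y)=o(1)$ by (F3). In the second, $|S_a\mu'(y)|\le A\delta/a=o(1)$ by (P3). The set $N$ is covered by $C\mu(\Rn)r^{-m}(r/a)^{m-1}$ balls of radius $a$. So (\ref{small}) gives
$$\int_N|S_a\mu'|\,d\mu'\le C\mu(\Rn)\,a/r=o(1),$$
and (\ref{large}) follows.

For $\ell\le R\le1$ the functions $S_{\ell,R}\mu$ are uniformly Lipschitz, and $S_{\ell,R}\mu'-S_{\ell,R}\mu=o(1)$ uniformly. Let $\phi=\varphi(|\cdot-x|/R)$. Using (\ref{large}), then (\ref{mass}) and (F3), we obtain
$$\int\phi|S_R\mu'|\,d\mu'=\int\phi(\hat y)|S_R\mu(\hat y)|\,d\mu'y+o(1)=\int\phi|S_R\mu|\,d\mu+o(1),$$
uniformly in $x$ and $R$. This proves (2).

\emph{Step 5. The function $W$.} Let $\tau=L\delta$. By the decay of the Gaussian, $G_\tau\mu'=G_\tau\nu_i+o(1)$ on $B(x_i,r-3a)$. All but a fraction $o(1)$ of $\mu'(B_i)$ comes from whole periods of $\nu_i$ contained in this ball. Hence (P4) and (\ref{mass}) yield
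$$\int_{B_i}\phi\,(W_{\mu'}-A|G_\tau\mu'|)\,d\mu'\le\int_{B_i}\big(\phi\,(W_\mu-\eta/4)+o(1)\big)\,d\mu$$
for $\phi$ as in (3). The balls $B(x_i,10r)$ cover $F$ and have measure at most $C\mu(B_i)$. Therefore
$$\sum_i\int_{B_i}\phi\,d\mu\ge c\int_F\phi\,d\mu-o(1),$$
where we may assume $c\le1$. Summing over $i$ gives (3) with $c_0=c\eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $\mu_0$ be $\Hm$ restricted to an open $m$-disc of slope $s_0$. By (F1) and (F2), both $\Theta(\mu_0)$ and $H(\mu_0)$ are finite. Define $\mu_{k+1}$ and $\tau_k$ by applying Lemma \ref{step} to $\mu_k$ with
$$\ep=2^{-k}\min(1,\tau_0,\dots,\tau_{k-1})^{m+2}.$$
The numbers $\Theta(\mu_k)$ and $H(\mu_k)$ stay bounded, and the $\mu_k$ converge weakly to a compactly supported $m$-AD regular measure $\mu$.

Let $0<a\le R\le1$. Cover $\spt\mu_k\cap B(x,2R)$ by $C(R/a)^m$ balls of radius $a$ and write $S_{a,R}=S_R-S_a$. This gives $\int_{B(x,2R)}|S_{a,R}\mu_k|\,d\mu_k\le CR^m$, and in the limit
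$$\int_{B(x,R)}|S_{a,R}\mu|\,d\mu\le CR^m.$$
By the usual kernel estimates, $T_a1-S_{a,R}\mu$ has bounded oscillation on $B(x,R)$. So does $T_a1$ itself when $a>R$. Hence the functions $T_a1$ are uniformly bounded in $BMO(\mu)$. For an odd standard kernel and a regular measure, the $T(1)$ theorem and Cotlar's inequality then imply that $T^*$ is bounded in $L^2(\mu)$; see \cite{DJS} and \cite{T2}. This is (1).

We have $\|\mu-\mu_{k+1}\|\le\tau_k^{m+2}$, so $|G_{\tau_k}\mu-G_{\tau_k}\mu_{k+1}|\le C\tau_k$. Also $|G_\tau\mu|\le C$ and $\Lip G_\tau\mu\le C/\tau$. Therefore part (3) of Lemma \ref{step} gives
$$\int\phi W_{\mu_{k+1}}\,d\mu_{k+1}\le\int\phi W_{\mu_k}\,d\mu_k+\int\phi\,(A|G_{\tau_k}\mu|-c_0)\,d\mu+C2^{-k}.$$
Since $W\ge0$, summing over $k$ shows that
$$\limsup_{k\to\infty}\int\phi\,|G_{\tau_k}\mu|\,d\mu\ge\frac{c_0}A\int\phi\,d\mu.$$
By homogeneity this holds for every bounded Lipschitz $\phi\ge0$. Fatou's lemma now yields
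\begin{equation}\label{osc}
\limsup_{k\to\infty}|G_{\tau_k}\mu(x)|\ge c_0/A\quad\text{for }\mu\text{ almost every }x.
\end{equation}
On the other hand, with $\psi(t)=t^{m+1}e^{-t^2}$,
$$G_\tau\mu(x)=\int_0^\infty T_{\tau t}1(x)\,\psi'(t)\,dt,\qquad\int_0^\infty\psi'(t)\,dt=0.$$
Thus $G_\tau\mu(x)\to0$ as $\tau\to0$ wherever the principal value of $T1$ exists. By (\ref{osc}) it exists almost nowhere, and (2) follows from Lemma \ref{one}.
\end{proof}

\section{Geometric criteria for the existence of principal values}

In this section $\mu$ is $m$-AD regular, $E=\spt\mu$, and $T^*$ is bounded in $L^2(\mu)$. Theorems \ref{pos} and \ref{str} are local, and every bounded part of a regular set lies in a compact regular subset of it. So we may assume that $E$ is compact.

Let $K_r(x)=K(x)(1-\varphi(|x|/r))$ and $u_r=K_r*\mu$. These functions are bounded in $L^2(\mu)$, and for Lipschitz $\phi$,
$$\int\phi u_r\,d\mu=\frac12\iint K_r(x-y)(\phi(x)-\phi(y))\,d\mu x\,d\mu y.$$
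Hence, as in \cite{MV}, they converge weakly as $r\to0$ to some $U\in L^2(\mu)$. If $\phi$ is supported in a ball of radius $R\ge r$, the same formula gives
\begin{equation}\label{weak}
\Big|\int\phi\,(u_r-U)\,d\mu\Big|\le CrR^m\Lip\phi.
\end{equation}

Suppose that $x_j\in E$ and $r_j\to0$ satisfy
\begin{equation}\label{leb}
r_j^{-m}\int_{B(x_j,Rr_j)}|U-U(x_j)|\,d\mu\to0\quad\text{for every }R>0.
\end{equation}
Consider the measures $\mu_j(B)=r_j^{-m}\mu(x_j+r_jB)$, with supports $E_j$, and the functions
$$v_{j,\ep}(X)=u_{\ep r_j}(x_j+r_jX)-U(x_j).$$
Their derivatives in $X$ and $\ep$ are bounded by $C/\ep$. By (\ref{weak}) and (\ref{leb}), the numbers $v_{j,1}(0)$ are bounded. So, along a subsequence, $\mu_j\to\nu$ weakly and $v_{j,\ep}\to v_\ep$ locally uniformly. We call the limit a \emph{blow-up}, and a blow-up \emph{at $x$} if $x_j=x$ for all $j$. At a Lebesgue point of $U$ every tangent measure arises in this way, up to a constant factor. Blow-ups have the following properties.

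\begin{description}
\item[B1] $\nu$ is $m$-AD regular at all scales, with constant depending only on that of $\mu$. Also $0\in\spt\nu$, and $d(\cdot,E_j)\to d(\cdot,\spt\nu)$ locally uniformly.
\item[B2] $\Lip v_\ep\le C/\ep$, and $v_a-v_b=S_{a,b}\nu$ for $a\le b$.
\item[B3] $|\int\phi v_\ep\,d\nu|\le C\ep R^m\Lip\phi$ if $\phi$ is supported in a ball of radius $R\ge\ep$.
\end{description}
Taking a bump function in (B3) and using (B2), we get
\begin{equation}\label{bdd}
|v_\ep(X)|\le C\quad\text{if }d(X,\spt\nu)\le3\ep.
\end{equation}

\begin{lm}\label{crit}
Let $x\in E$ be a Lebesgue point of $U$. Suppose that for every blow-up at $x$ the measure $\nu$ is supported in $e_1^\perp$, or is a multiple of length on a line, or is invariant under translations along $e_1$. Then $T_r1(x)\to U(x)$ as $r\to0$.
\end{lm}

\begin{proof}
Take $r_j\to0$ and pass to a blow-up. In each of the three cases $S_{a,b}\nu=0$ on $\spt\nu$, by symmetry. By (B2) the restriction of $v_\ep$ to $\spt\nu$ does not depend on $\ep$, and letting $\ep\to\infty$ shows that it is constant. By (B3) the constant is zero. Thus $u_{r_j}(x)\to U(x)$. Furthermore,
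$$T_{r_j}1(x)-u_{r_j}(x)=\int_{|y|>1}K(-y)\varphi(|y|)\,d\mu_jy\to\int_{|y|>1}K(-y)\varphi(|y|)\,d\nu y=0,$$
because in each case the discontinuities of the integrand form a $\nu$-null set.
\end{proof}

Now let $m=n-1$. Then $K$ is a positive multiple of the $x_1$-derivative of the fundamental solution of the Laplacian. So $u=K*\mu$ satisfies $\Delta u=c_n\partial_1\mu$ with $c_n>0$, and $|\nabla u|\le C/d(\cdot,E)$. By Newton's theorem $K_\ep=K*\psi_\ep$ for a smooth radial approximate identity $\psi_\ep$ supported in $B(0,2\ep)$.

Put $v_j(X)=u(x_j+r_jX)-U(x_j)$. The norm of $v_j-v_{j,\ep}$ in $L^1(B(0,R))$ is at most $C\ep R^m$ for $\ep\le R$, and the two functions agree where $d(\cdot,E_j)>2\ep$. Hence $v_j$ converges to a function $v$, in $L^1_{loc}$ and locally uniformly off $\spt\nu$. Using also (\ref{bdd}), we obtain one more property.

\begin{description}
\item[B4] $|v|\le C$, $\ v_\ep=v*\psi_\ep$ and $\Delta v=c_n\partial_1\nu$.
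\end{description}
For $\lambda>0$ consider the cone $\mathcal C_\lambda=\{X:X_1\ge\lambda|X'|\}$. The key to Theorem \ref{str} is the following lemma.

\begin{lm}\label{cone}
Let $m=n-1$ and $M>0$. There is $\lambda>0$ such that, for every blow-up with $|v|\le M$, the set
$$\Omega=\{X\notin\spt\nu:v(X)=M\}$$
is open and satisfies $\partial\Omega\subset\spt\nu$ and $\Omega+\mathcal C_\lambda\subset\Omega$. In particular, if $\Omega\ne\emptyset$, then $\Omega=\{X:X_1>f(X')\}$ for a $\lambda$-Lipschitz function $f$.
\end{lm}

\begin{proof}
By the strong maximum principle, $\Omega$ is a union of components of the complement of $\spt\nu$. So it is open and $\partial\Omega\subset\spt\nu$. Since $\partial\Omega$ has locally finite $\Hm$ measure, $\Omega$ has locally finite perimeter. By De Giorgi's structure theorem, see \cite[Chapter 5]{EG}, $\nabla\mathbf 1_\Omega=N\Hm\lfloor\partial^*\Omega$, where $\partial^*\Omega$ is the reduced boundary and $N$ is the inner unit normal.

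By regularity, $\nu=\rho\Hm\lfloor\spt\nu$ with $c\le\rho\le C$. At $\Hm$ almost every $z\in\partial^*\Omega$, the dilations of $\Omega$ about $z$ converge to the half-space $\{N(z)\cdot X>0\}$. By the density theorems, those of $\nu$ converge to $\nu^\infty=\rho(z)\Hm\lfloor N(z)^\perp$. Let $v^\infty$ be a weak$^*$ limit of the functions $v(z+\tau X)$ as $\tau\to0$. The pair $\nu^\infty,v^\infty$ inherits (B3) and (B4). By Liouville's theorem,
$$v^\infty(X)=\tfrac12c_n\rho(z)N_1(z)\operatorname{sign}(N(z)\cdot X)+\text{const},$$
and (B3) forces the constant to be zero. As $v^\infty=M$ in $\{N(z)\cdot X>0\}$, we conclude that
$$N_1(z)=\frac{2M}{c_n\rho(z)}\ge\frac1\lambda,$$
where $\lambda$ depends only on $M$, $n$ and the regularity constant.

It follows that $\mathbf 1_\Omega$ has non-negative derivative in every direction of $\mathcal C_\lambda$. So if $X\in\Omega$, almost every point of $X+\mathcal C_\lambda$ lies in $\Omega$. For small $\ep$ we then have $v_\ep=M$ on any given compact subset of the interior of this cone. By (B3) the interior does not meet $\spt\nu$, and hence it lies in $\Omega$. Since $\Omega$ is open, the same is true of the closed cone.
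\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
For a Lebesgue point $x\in E$ of $U$ and an integer $k\ge2$ put
\begin{gather*}
M_k(x,r)=\sup\{|u(X)-U(x)|:|X-x|<r,\ |X-x|<k\,d(X,E)\},\\
M(x)=\sup_k\lim_{r\to0}M_k(x,r),
\end{gather*}
where the supremum of the empty set is zero. These functions are measurable, and $M(x)\le C$ by (B4). If $M(x)=0$, then every blow-up at $x$ has $v=0$, and hence $\partial_1\nu=0$. So it suffices to prove that $M(x)=0$ almost everywhere in $P$.

Suppose that this is false. By the theorems of Egorov and Lusin, there is a compact set $F\subset P\cap E$ of positive measure on which
\begin{itemize}
\item $U$ and $M(\cdot)$ are continuous, and $M(\cdot)>0$,
\item $M_k(\cdot,r)$ converges uniformly as $r\to0$, for each $k$,
\item $r^{-m}\int_{B(x,r)}|U-U(x)|\,d\mu\to0$ uniformly.
\end{itemize}
Fix a $\mu$-density point $x_0\in F$ and write $M=M(x_0)$. Any sequences $x_j\in F$ and $r_j\to0$ satisfy (\ref{leb}). If also $x_j\to x_0$, the resulting blow-ups have $|v|\le M$. Let $\lambda$ be given by Lemma \ref{cone}.

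By the definition of $M$ and a diagonal choice, there are points $X_j\to x_0$, with $d_j=d(X_j,E)>0$, such that $|u(X_j)-U(x_0)|\to M$ and
\begin{equation}\label{dens}
\mu(B(X_j,jd_j)\setminus F)\le d_j^m/j.
\end{equation}
The reflection $x\mapsto-x$ changes the signs of $u$ and $U$. We may therefore assume that the function
$$w=M+U(x_0)-u$$
satisfies $w(X_j)\to0$. We will show that $F$ meets a Lipschitz graph in a set of positive measure, which is a contradiction.

\emph{Step 1. Cones can touch $E$ only near the vertex.} We claim that some $\eta\in(0,1)$ has the following property. Let $X,Y\in B(x_0,\eta)$ satisfy
$$Y\in X+\mathcal C_{2\lambda},\qquad d(Y,F)\le2d(Y,E).$$
Suppose that the interior of $(X+\mathcal C_{2\lambda})\cap\{Z:Z_1\le Y_1\}$ misses $E$, and that $w<\eta$ there. Then
\begin{equation}\label{vertex}
d(Y,E)\ge\eta|X-Y|.
\end{equation}

If not, take counterexamples with $\eta\to0$. Blow up at the scale $|X-Y|$ about a point of $F$ nearest to $Y$. In the limit $Y$ becomes $0\in\spt\nu$, and $X$ becomes a unit vector with $-X\in\mathcal C_{2\lambda}$. The open truncated cone misses $\spt\nu$ and $v\ge M$ in it, so it lies in $\Omega$. In particular $X+te_1\in\Omega$ for small $t>0$. But $0\in X+te_1+\mathcal C_\lambda$ for small $t$, which contradicts Lemma \ref{cone}.

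\emph{Step 2. Construction of the graph.} Blow up at the scales $d_j$ about points $x_j\in F$ nearest to $X_j$. By (\ref{dens}), $|x_j-X_j|\le2d_j$ for large $j$. Let $F_j$ and $w_j$ be the rescaled versions of $F$ and $w$. Then $w_j\to M-v$ off $\spt\nu$, and the set $\Omega$ of Lemma \ref{cone} is not empty. Write $\Omega=\{X_1>f(X')\}$. By (\ref{dens}),
\begin{equation}\label{holes}
\mu_j(B(0,R)\setminus F_j)\to0\quad\text{for every }R,
\end{equation}
so that $d(\cdot,F_j)\to d(\cdot,\spt\nu)$ as well. Hence every compact subset of $\Omega$ is eventually contained in the open set
$$\mathcal G_j=\{X:d(X,F_j)<2d(X,E_j),\ w_j(X)<\eta\}.$$
Fix $H>2+\max_{|x'|\le2}f(x')$, and for $|x'|\le2$ define
$$f_j(x')=\inf\big\{t:((t,x')+\mathcal C_{2\lambda})\cap\{X_1\le H\}\subset\mathcal G_j\big\}.$$
A truncated cone with vertex above the graph of $f$ is a compact subset of $\Omega$. One with vertex below the graph has a point of $\spt\nu$ in its interior, and so eventually meets $E_j$. Thus, for large $j$, the functions $f_j$ are finite and $2\lambda$-Lipschitz, and they converge uniformly to $f$.

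\emph{Step 3. Harmonic measure.} The domains
$$D_j=\{X:|X'|<2,\ f_j(X')<X_1<H\}\subset\mathcal G_j$$
are Lipschitz with uniform constants. The uniform convergence of $M_2(\cdot,r)$ on $F$, and the continuity of $U$ and $M(\cdot)$ there, give numbers $\ep_j\to0$, $\ep_j\ge0$, with $w_j+\ep_j\ge0$ in $D_j$. Let $S_j$ be the set of points on the graph of $f_j$ over $\{|x'|<2\}$ which are not in $E_j$ and satisfy $w_j>\eta/2$. Let $\omega_j$ be the harmonic measure of $D_j$ with pole $X_*=(H-1,0)\in\Omega$. The function $w_j+\ep_j$ is harmonic and non-negative in $D_j$, and continuous at the points of $S_j$. Therefore
$$\tfrac\eta2\,\omega_j(S_j)\le w_j(X_*)+\ep_j\to0.$$
By Dahlberg's theorem \cite{Da}, harmonic measure and surface measure on a Lipschitz domain are $A_\infty$ equivalent, with constants depending only on the Lipschitz character and the position of the pole. Hence
\begin{equation}\label{sj}
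\Hm(S_j)\to0.
\end{equation}

\emph{Step 4. Most of the graph lies in $F_j$.} Let $j$ be large. Suppose that $|x'|\le1$ and that $X=(f_j(x'),x')$ is not in $F_j$. The truncated cone with vertex $X$ has its interior in $\mathcal G_j$, and by the definition of $f_j$ it contains a point $Y\in\partial\mathcal G_j$. The points of this cone at a fixed distance from $X$ stay in a compact subset of $\Omega$. So $|X-Y|$ and $d:=d(Y,E_j)$ tend to zero, uniformly in $x'$.

The point $Y$ lies on the graph of $f_j$. Indeed, $Y_1\ge f_j(Y')$ by the Lipschitz bound, and $Y_1\le f_j(Y')$ because $Y\notin\mathcal G_j$. By (\ref{vertex}) we have $|X-Y|\le d/\eta$. Moreover $d>0$, since otherwise $X=Y\in F_j$. As $Y\in\partial\mathcal G_j$, one of the following holds.
\begin{enumerate}
\item $w_j(Y)=\eta$. By the gradient bound, $w_j>\eta/2$ in $B(Y,c\eta d)$. Hence $\Hm(S_j\cap B(X,3d/\eta))\ge c\eta^md^m$.
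\item $d(Y,F_j)=2d$. The ball of radius $d/2$ about a point of $E_j$ nearest to $Y$ misses $F_j$. Hence $\mu_j(B(X,3d/\eta)\setminus F_j)\ge cd^m$.
\end{enumerate}
Project the measure $\Hm\lfloor S_j+\mu_j\lfloor(B(0,R)\setminus F_j)$ to $\R^m$, with $R$ large and fixed. In both cases the Hardy--Littlewood maximal function of the projection at $x'$ exceeds a positive constant independent of $j$. By (\ref{holes}), (\ref{sj}) and the weak $(1,1)$ inequality, the set of such $x'$ has measure tending to zero. So for large $j$ the set $F_j$ meets the graph of $f_j$ in positive $\Hm$ measure. This contradicts the pure unrectifiability of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
By Lemma \ref{one} it is enough to consider $f=1$. Suppose first that $m=n-1$, and split $E$ into a rectifiable and a purely unrectifiable part. For any finite measure, the principal values of $R_1^m$ exist $\Hm$ almost everywhere on every $m$-rectifiable set; see \cite{MM} and \cite[Chapter 20]{M}. On the purely unrectifiable part they exist by Theorem \ref{str} and Lemma \ref{crit}.

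Now let $m=1$. For distinct points $x,y,z$ put
$$p(x,y,z)=K(x-y)K(x-z)+K(y-x)K(y-z)+K(z-x)K(z-y).$$
Let $\Pi$ be a $2$-plane parallel to the triangle $xyz$, and let $R\in(0,\infty]$ be its circumradius. The curvature identity for one coordinate of the Cauchy kernel, applied in $\Pi$, reads
$$p(x,y,z)=\frac{|\pi_\Pi e_1|^2}{4R^2},$$
where $\pi_\Pi$ is the orthogonal projection; see \cite{CMPT} and \cite{CP}. By the usual symmetrization, $\|T_\ep1\|_{L^2(\mu)}^2$ differs by $O(\mu(E))$ from one third of the integral of $p$ over the $\ep$-separated triples. So $p$ is $\mu^3$-integrable.

The integrable functions $p_\delta(y)=\iint_{B(y,\delta)^2}p(y,\cdot,\cdot)\,d\mu^2$ decrease to zero almost everywhere as $\delta\to0$. Applying the Lebesgue differentiation theorem to them, we get
$$\frac1r\iiint_{B(x,r)^3}p\,d\mu^3\to0\quad\text{for almost every }x.$$
For a blow-up at such a point, $p$ vanishes on all triples of distinct points of $\spt\nu$. Hence $\nu$ is supported either in $e_1^\perp$ or in a line not contained in $e_1^\perp$.

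In the second case identify the line with $\R$, so that $\nu=\rho\,dt$ with $\rho\in L^\infty$ and $K$ is a non-zero multiple of $1/t$. By (B2), as $\ep\to0$ the functions $v_\ep$ converge in $L^2_{loc}(\R)$ to a non-zero multiple of a function $h\in BMO$ conjugate to $\rho$. By (B3), $\rho h=0$ almost everywhere. Let $\Phi$ be the holomorphic function in the upper half-plane with boundary values $\rho+ih$. Then $\Phi^2$ is locally in the Hardy class $H^1$ and is real on $\R$, so it extends to an entire function. As $|\Phi(\zeta)|\le C(\log(2+|\zeta|)+|\log\operatorname{Im}\zeta|)$, this function is constant. Therefore $\rho$ is constant. In both cases Lemma \ref{crit} applies, and the proof is complete.
\end{proof}

\end{document}
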